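\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Extension and linearity of $k$-nets embedded in a projective plane of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\K{\mathbb K}
\def\F{\mathbb F}
\def\mult{\operatorname{mult}}

\begin{document}
\maketitle

\begin{abstract}
Korchm\'aros, Nagy and Pace proved that no $5$-net of order $n$ is embedded in $PG(2,\K)$ if the characteristic $p$ of $\K$ is zero or exceeds $3^{\varphi(n^2-n)}$. We study characteristics that are small compared with $n$, where such nets do exist. The order of an embedded $k$-net is divisible by $p$ if $k\ge6$, if $k=5$ and $p\in\{2,3,5\}$, and if $k=4$ and $p=3$. For $p\ge5$ and $k\ge6$, and also for $p=k=5$, we determine all $k$-nets of order at most $(p^2-2p-1)^3/4$: their components are cosets of a finite vector space of linear forms. We also show that for $p\ge5$ and $h<210$, a $6$-net of any order in $PG(2,p^h)$ extends to a $(p+1)$-net. The main tool is a Frobenius descent on the gradients of the curves in the pencil of the net.
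\end{abstract}

\section{Introduction}

A $k$-net of order $n$ embedded in $PG(2,\K)$ is a family of $k$ disjoint sets of $n$ lines, its components, such that the common point of two lines from different components lies on exactly one line of every component. There are $n^2$ such points. We assume $n\ge2$ and write $p$ for the characteristic of $\K$. A \emph{double point} of a net is a point of the plane lying on exactly two of its lines.

Over the complex numbers, the bound $k\le5$ of \cite{LY,Y04} was lowered to $k\le4$ by Stipins \cite{St}; see also \cite{Y09}. The Hesse configuration is a $4$-net of order $3$. Its uniqueness over $\mathbb C$ is announced in the preprint \cite{BK}, which we do not use. Korchm\'aros, Nagy and Pace \cite[Theorem 5.2]{KNP} proved that $k\le4$ also when $p>3^{\varphi(n^2-n)}$. For $p>n$, the $4$-nets with a derived $3$-net coordinatized by a group are studied in \cite{BKN}.

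In small characteristic there are nets with many components. We call a net \emph{linear} if there are a finite subfield $\F_r$ of $\K$, an $\F_r$-space $W$ of linear forms with $|W|=n$, and linear forms $u_1,u_2$, such that each component consists of the lines
\[\xi u_1+\eta u_2+w=0,\qquad w\in W,\]
for some $(\xi,\eta)\in\F_r^2$. The parallel classes of an affine subplane form a linear net. So does the net of \cite[Example 5.3]{KNP}, which is based on an idea of Lunardon. In the dual plane, linear nets are subsets of linear sets; see \cite{LV}. Our results are as follows.

\begin{theorem}\label{thA}
Let $\lambda$ be a $k$-net of order $n$ embedded in $PG(2,\K)$. Assume that $k\ge6$, or $k=5$ and $p\in\{2,3,5\}$, or $k=4$ and $p=3$. Then $p>0$, $p$ divides $n$, and $\lambda$ has no double point.
\end{theorem}

The Hesse configuration shows that the case $k=4$ holds for no other prime. In the next two theorems, the hypothesis on double points is automatic when $k\ge6$ or $p=5$.

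\begin{theorem}\label{thB}
Let $p\ge5$ and $k\ge5$. Every $k$-net in $PG(2,\K)$ without double points and of order
\[n\le\tfrac14(p^2-2p-1)^3\]
is linear. In particular, $n$ is a power of $p$.
\end{theorem}

\begin{theorem}\label{thC}
Let $p\ge5$ and $k\ge5$, and let $\lambda$ be a $k$-net of order $n$ in $PG(2,\K)$ without double points. Assume that $\K=\F_{p^h}$ where $h$ has at most $k-3$ distinct prime divisors, or that $k\ge6$ and $n\le p^{29}$. Then $\lambda$ is contained in a net of order $n$ in $PG(2,\K)$ with at least $p+1$ components.
\end{theorem}

Thus, for $k\ge6$, a lower bound on $p$ of size about $(4n)^{1/6}$ already gives a complete classification. Over $\F_{p^h}$ with $h<210$, there is no maximal net with $6\le k\le p$, whatever its order.

The idea of the proofs is as follows. The gradient of a product of lines has constant direction along each of them. We show that, after multiplication by a form and modulo the pencil of the net, this gradient has a $p$-th root with the same property. The step can be repeated indefinitely, and over a finite field it returns to its starting point. This forces further curves of the pencil to split into lines.

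The counts in Sections \ref{pencil} and \ref{order} are variants of the count of singular points in \cite{Y04} and of the count of inflections in \cite{PY}. Noether's theorem is used in a related way in \cite{St,Y09}. The equation $MF_s=x\cdot\tilde\Psi_s$ in Lemma \ref{jac} is a version for pencils of the equations of non-reflexive curves found by Pardini \cite{Pa} and Hefez \cite{He}.

One would like to know that every embedded $5$-net is linear, and we do not prove this. Apart from the restrictions in Theorems \ref{thB} and \ref{thC}, we do not treat $5$-nets with a double point when $p\ge7$. For those nets the present paper does not improve on \cite{KNP}.

\section{The pencil of a $k$-net}\label{pencil}

Unless otherwise stated, $\K$ is algebraically closed. Put $x=(x_0,x_1,x_2)$. We identify a line with a linear form defining it, and with the coefficient vector of that form. A collection of forms is \emph{primitive} if its members have no common factor.

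Let $\lambda=(\lambda_1,\ldots,\lambda_k)$ be a net with $k\ge4$. The products of the lines in its components lie in a pencil; see \cite[Section 2]{KNP}. Write this pencil as $F_s=F+sG$, with $F_\infty=G$, in such a way that $\lambda_a$ is given by $F_{t_a}$ with $t_a\in\K$. The cross-ratios of the $t_a$ are the constant cross-ratios of the net. The base points of the pencil are the $n^2$ points of the net, and the gradients $\nabla F,\nabla G$ are independent at each of them. By Noether's theorem \cite[Section 5.5]{Fu}, a form vanishing at all base points lies in the ideal $(F,G)$. Since $F$ and $G$ are coprime, the following hold.
\begin{itemize}
\item[(N1)] A form of degree $<n$ vanishing at all base points is zero.
\item[(N2)] A form of degree $<2n$ vanishing at all base points equals $GA-FB$ for unique forms $A,B$.
\item[(N3)] If $G^2U_0-FGU_1+F^2U_2=0$ with $\deg U_i<n$, then all $U_i$ are zero.
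\end{itemize}

\begin{lemma}\label{prim}
Let $A,B$ be vectors of forms of degree $e<n$ which are linearly independent at every base point. Then every common factor of the entries of $GA-FB$ divides $A$ and $B$.
\end{lemma}
\begin{proof}
In the local ring of a base point, the entries of $GA-FB$ generate the maximal ideal $(F,G)$. Hence a common factor $R$ vanishes at no base point. By (N2), $(GA-FB)/R=GA_1-FB_1$, and uniqueness gives $A=RA_1$, $B=RB_1$.
\end{proof}

Let $\Delta$ be the greatest common divisor of the six entries of $\nabla F$ and $\nabla G$. Put
\[N_s=\nabla F_s/\Delta,\qquad c=\deg N_s,\qquad \omega=G\nabla F-F\nabla G,\qquad \bar\omega=\omega/\Delta.\]
Then $x\cdot\omega=0$. By Lemma \ref{prim}, $\bar\omega$ is primitive, and its degree is $n+c$.

A \emph{node} is a point $Q$ lying on $m_Q\ge2$ lines of one component. Nodes are not base points. For $\ell\in\lambda_a$, let $f_\ell$ be the restriction of $F_{t_a}/\ell$ to $\ell$. Its zeros are the nodes on $\ell$, with multiplicities $m_Q-1$. On $\ell$ we have the equalities of vectors
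\begin{equation}\label{restr}
\nabla F_{t_a}=f_\ell\,\ell,\qquad \omega=Gf_\ell\,\ell .
\end{equation}

\begin{lemma}\label{bez}
The curve $\Delta=0$ meets the lines of $\lambda$ only at nodes, and is tangent to none of them. If $\nu_Q$ is the least multiplicity of an entry of $\bar\omega$ at the node $Q$, then
\[\sum_Q m_Q\nu_Q=knc,\qquad \sum_Q(m_Q-1)\nu_Q\le n(n-1)+(2n-1)c.\]
\end{lemma}
\begin{proof}
By (\ref{restr}), $\Delta|_\ell$ divides $f_\ell$. At a node $Q\in\ell$, the vector $\omega=\Delta\bar\omega$ has multiplicity at least $m_Q-1$, while its restriction to $\ell$ has order exactly $m_Q-1$. So for both $\Delta$ and $\bar\omega$, the multiplicity at $Q$ equals the order along $\ell$. This proves the first claim, and shows that $\sum_{Q\in\ell}\nu_Q=c$. Summing over the lines gives the equality.

A general linear combination of the entries of $\omega$ and a general linear combination of those of $\bar\omega$ define curves without common component. Both pass through all base points. B\'ezout's theorem gives $n^2+\sum(m_Q-1)\nu_Q\le(2n-1)(n+c)$.
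\end{proof}

\section{The characteristic divides the order}\label{order}

\begin{proposition}\label{nodes}
Assume the hypothesis of Theorem \ref{thA}, or that $k=5$ and $\lambda$ has no double point. Then $\binom{m_Q}{2}=0$ in $\K$ for every node $Q$.
\end{proposition}
\begin{proof}
Let $\ell\in\lambda_a$. Take affine coordinates $X,Y$ in which $\ell$ is $Y=0$ and its point at infinity is neither a node nor a base point. Put $f=f_\ell$, $g=G|_\ell$ and $\phi=g/f$. The function $\phi$ has simple zeros at the $n$ base points $X_i$ of $\ell$, and a pole of order $m_Q-1$ at each node on $\ell$.

Move one of these base points to the origin. The linear part of $F_{t_a}$ is $f(0)Y$; let $G_1$ be that of $G$. On each of the $k$ lines of $\lambda$ through the origin, some member of the pencil vanishes together with its linear part. So these $k$ lines divide $f(0)YG-G_1F_{t_a}$. Dividing by $Y$ and putting $Y=0$, we get $f(0)g-g'(0)Xf=O(X^{k-1})$. Therefore
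\begin{equation}\label{flex}
\phi=b_i(X-X_i)+O\bigl((X-X_i)^{k-1}\bigr),\qquad b_i\ne0.
\end{equation}

We claim that the second Hasse derivative $D^{(2)}\phi$ is zero. Its poles have order at most $m_Q+1$, and it is $O(X^{-3})$ at infinity. If it is not zero, it therefore has at most $\sum_{Q\in\ell}(m_Q+1)-3$ finite zeros. As $\sum_{Q\in\ell}(m_Q-1)=n-1$, this number is less than $3n$, and it is less than $2n$ if there is no double point. By (\ref{flex}), $D^{(2)}\phi$ vanishes to order at least $k-3$ at each $X_i$. The order is at least $3$ if $k=5$ and $p=2$, or if $k\ge4$ and $p=3$, because $\binom32=3$ and $\binom42=6$. This proves the claim except when $k=p=5$.

In that case put $\psi=1/\phi$. By (\ref{flex}), $\psi=b_i^{-1}(X-X_i)^{-1}+O((X-X_i)^2)$. Comparing principal parts gives
\[\psi^j=\sum_i b_i^{-j}(X-X_i)^{-j},\qquad j=2,3.\]
In characteristic $5$ this yields $(\psi^3)'''=0$ and $(\psi^2)''''=0$. Multiplying by $\phi^5$, we get $(\phi^2)'''=0$ and $(\phi^3)''''=0$. The claim now follows from the identity
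\[2(\phi^3)''''-3\phi\,(\phi^2)''''-12\phi'\,(\phi^2)'''=18\,\phi\,(\phi'')^2.\]

Finally, $D^{(2)}X^{1-m}=\binom m2X^{-1-m}$, so the leading term of $\phi$ at a node gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
The argument also covers $5$-nets without double points. Nodes exist since $n\ge2$. So Proposition \ref{nodes} gives $p>0$ and $m_Q\ge3$ for all $Q$.

Suppose that $\Delta$ is constant. Then $c=n-1$ and $\nu_Q=m_Q-1$. The intersection multiplicities $I_Q$ of the two curves in the proof of Lemma \ref{bez} satisfy $I_Q\ge(m_Q-1)^2$ and
\[\sum_Q I_Q\le(3n-1)(n-1),\qquad\text{while}\qquad \sum_Q m_Q(m_Q-1)=kn(n-1).\]
For $k\ge5$ this contradicts $I_Q\ge\frac23m_Q(m_Q-1)$. For $k=4$ and $p=3$, it suffices to show that $I_Q\ge\frac34m_Q(m_Q-1)$, which is clear when $m_Q\ge4$. If $m_Q=3$, let $U(X,Y)$ be the product of the three lines through $Q$, in coordinates centered at $Q$. Then $XU_X+YU_Y=0$, so $U_X$ and $U_Y$ have a common linear factor. This factor divides the quadratic terms of both curves, whence $I_Q\ge5$.

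So $\Delta$ is not constant. It divides $x\cdot\nabla F=nF$ and $x\cdot\nabla G=nG$, and therefore $p\mid n$.
\end{proof}

\emph{From now on, $p\ge5$, $k\ge5$, and $\lambda$ has no double point.} Proposition \ref{nodes} gives $m_Q\ge p$, and hence $m_Q-1\ge(1-1/p)m_Q$. Lemma \ref{bez} then yields the following.

\begin{corollary}\label{small}
We have $\bigl((p-1)k-2p\bigr)c<pn$. In particular, $c<n/2$.
\end{corollary}

Since $p\mid n$, we have $x\cdot N_s=0$ and
\[\nabla F\times\nabla G=J\,x,\]
where $J$ is a form of degree $2n-3$. It is divisible by $\Delta^2$ and vanishes at no base point.

\section{Frobenius descent}

For a vector $A$, we write $A^{[p]}$ for the vector of the $p$-th powers of its entries. By a \emph{system} of degree $e$ we mean a pencil $\Psi_s=A+sB$, where $A,B$ are triples of forms of degree $e$, with the following properties.
\begin{itemize}
\item[(S1)] The six entries of $A$ and $B$ are primitive.
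\item[(S2)] $A$ and $B$ are linearly independent at every base point.
\item[(S3)] There are distinct \emph{parameters} $s_1,\ldots,s_k\in PG(1,\K)$, and non-zero \emph{directions} $v_\ell\in\K^3$, such that $\Psi_{s_a}\times v_\ell$ vanishes on $\ell$ for every $\ell\in\lambda_a$.
\end{itemize}
Here $\Psi_\infty=B$. A change of the basis $A,B$ acts on the parameters by a projectivity. By (\ref{restr}), $N_s$ is a system with parameters $t_a$ and directions $\ell$.

\begin{lemma}\label{wedge}
Let $\Psi$ be a system of degree $e<n/2$, and put $\Omega_s=\Psi_s\times d\Psi_s$. Then either $\Omega_s=0$ for all $s$, or after a change of basis the following hold.
\begin{enumerate}
\item[\rm(i)] $s_a=t_a$ for all $a$ with at most one exception, and $\Omega_{s_b}=0$ if $b$ is an exception.
\item[\rm(ii)] $\Omega_s\wedge dF_s=0$ for all $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each entry of $\Omega_s$ is a $1$-form on $\K^3$ which is quadratic in $s$. We identify it with its vector of coefficients. This vector is orthogonal to $x$ and has degree $2e-1<n$. By (S3), along $\ell\in\lambda_a$ each entry of $\Omega_{s_a}$ is a multiple of $d\ell$. At a base point, each entry of $\Omega_s$ therefore has the form
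\begin{equation}\label{zeta}
\zeta_1(s)\,dF+\zeta_2(s)\,dG,\qquad \zeta_2(s_a)=t_a\zeta_1(s_a)\quad(1\le a\le k),
\end{equation}
where $\zeta_1,\zeta_2$ are regarded as binary quadratic forms. Unless both vanish, $t\zeta_1(s)=\zeta_2(s)$ is a curve of bidegree $(2,1)$ through the $k$ points $(s_a,t_a)$.

\smallskip
\emph{Case 1: no projectivity takes $s_a$ to $t_a$ for $k-1$ values of $a$.}
Such a curve is then irreducible. Indeed, a reducible one consists either of the graph of a projectivity and a line $s=\mathrm{const}$, or of three lines, and each line contains at most one of the $k$ points. The curve is also unique, since two distinct ones meet in at most four points. So there are fixed coprime $\zeta_1,\zeta_2$ such that every entry of $\Omega_s$ is, at every base point, a scalar multiple of $\zeta_1dF+\zeta_2dG$. (If there is no curve, any coprime pair will do.)

Take a general $y\in\K^3$, and extend $\zeta_1,\zeta_2$ to a basis of the quadratic forms. By (N1), the third coefficient of $y\cdot\Omega_s$ is zero. Thus $y\cdot\Omega_s=\zeta_1\alpha+\zeta_2\beta$, where the pair of $1$-forms $(\alpha,\beta)$ is a multiple of $(dF,dG)$ at each base point.

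Let $\Phi$ be the $2\times2$ matrix whose columns are $A,B$ modulo $y$, and let $\Xi$ be the traceless part of $\Phi^{-1}d\Phi$. With $\sigma=(1,s)^T$, the form $y\cdot\Omega_s$ equals $\det\Phi\cdot\det(\sigma,\Xi\sigma)$ up to a constant. The map $S\mapsto\det(\sigma,S\sigma)$ identifies $\mathfrak{sl}_2$ with the binary quadratic forms, and eigenvectors with roots. Hence $\Xi=(S_1\alpha+S_2\beta)/\det\Phi$, where $S_1,S_2\in\mathfrak{sl}_2$ have no common eigenvector. Their span is therefore not a subalgebra. The identity $d\Xi+\Xi\wedge\Xi=0$, taken modulo this span, gives $\alpha\wedge\beta=0$. So $\alpha$ and $\beta$ vanish at all base points, and by (N1) they are zero. Thus $\Omega_s=0$.

\smallskip
\emph{Case 2: after a change of basis, $s_a=t_a$ for at least $k-1$ values of $a$.}
Each curve arising from (\ref{zeta}) meets the diagonal in at least four points, and hence contains it. If $s_b\ne t_b$, its other component is the line $s=s_b$. Then $\Omega_{s_b}$ vanishes at all base points, and (N1) gives (i).

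Write an entry of $\Omega_s$ as $U_0+sU_1+s^2U_2$, and put $U=G^2U_0-FGU_1+F^2U_2$. Both $U$ and $\omega$ are orthogonal to $x$. So $U\times\omega=Vx$ for a form $V$ of degree $4n+2e-3<5n$. If $s_a=t_a$, then along each $\ell\in\lambda_a$ both $U$ and $\omega$ are multiples of $d\ell$, so $F_{s_a}$ divides $V$. If $b$ is an exception, then $F_{s_b}$ divides $U$ by (i). Thus $k\ge5$ distinct members of the pencil divide $V$, and $V=0$.

As $\bar\omega$ is primitive, $U=R\,\bar\omega$ for a form $R$ of degree $n+2e-1-c<2n$. At a base point, $U$ has multiplicity at least $2$ and $\bar\omega$ has multiplicity $1$. So $R=GR_0-FR_1$ by (N2), and
\[U=(GR_0-FR_1)(GN_0-FN_\infty).\]
By (N3), $U_0+sU_1+s^2U_2=(R_0+sR_1)N_s$. This proves (ii).
\end{proof}

\begin{proposition}\label{step}
Let $\Psi$ be a system of degree $e<n/2$. After a change of basis, there are a form $\theta\ne0$ and triples of forms $A',B',C$ such that
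\begin{equation}\label{desc}
\theta\,\Psi_s=A'^{[p]}+sB'^{[p]}+F_s\,C^{[p]}
\end{equation}
and the following hold.
\begin{enumerate}
\item[\rm(i)] If $C=0$, then $\theta$ is constant. If $C\ne0$, then $s_a=t_a$ for all $a$ with at most one exception.
\item[\rm(ii)] $\theta$ divides $J$. The exponent of an irreducible form in $\theta$ exceeds its exponent in $\Delta$ by at most one.
\item[\rm(iii)] $A'+sB'$ is a system with parameters $s_a^{1/p}$ and directions $v_\ell^{[1/p]}$. Its degree $e'$ satisfies $pe'<5n/2$, and so $e'<n/2$.
\end{enumerate}
No change of basis is needed if $s_a=t_a$ for all $a$.
\end{proposition}
\begin{proof}
Choose the basis as in Lemma \ref{wedge}, and put $x_2=1$. As $J\ne0$, the function field of the plane has commuting derivations $\partial_F,\partial_G$ dual to $dF,dG$. The derivation $\partial_G-s\partial_F$ kills $F_s$. By Lemma \ref{wedge}, it maps $\Psi_s$ to a multiple of $\Psi_s$. Since $A,B$ are independent, the factor is a polynomial $\eta_2-s\eta_1$ in $s$. Put $E_1=\partial_F-\eta_1$ and $E_2=\partial_G-\eta_2$. Comparing coefficients of $s$, we find a rational vector $Y$ with
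\[E_1A=E_2B=Y,\qquad E_2A=E_1B=0.\]
In particular,
\begin{equation}\label{omY}
\Omega_s=(\Psi_s\times Y)\,dF_s .
\end{equation}

The commutator $E_1E_2-E_2E_1$ is multiplication by a function $\rho$. Applying it to $A$, $B$ and $Y$ in turn gives
\[E_2Y=-\rho A,\qquad E_1Y=\rho B,\qquad 3\rho Y=-(\partial_F\rho)A-(\partial_G\rho)B.\]
Suppose that $\rho\ne0$. Then $Y=y_1A+y_2B$ with $y_1=-\partial_F\rho/(3\rho)$ and $y_2=-\partial_G\rho/(3\rho)$, so that $\partial_Gy_1=\partial_Fy_2$. The coefficient of $A$ in $E_2Y$ and that of $B$ in $E_1Y$ give
\[\partial_Gy_1+y_1y_2=-\rho,\qquad \partial_Fy_2+y_1y_2=\rho.\]
Hence $2\rho=0$, a contradiction. So $\rho=0$, and $E_1,E_2$ kill all entries of $Y$, $A-FY$ and $B-GY$. The ratios of these nine entries have zero differential, and are therefore $p$-th powers.

Now homogenize the identity $\Psi_s=(A-FY)+s(B-GY)+F_sY$, using $p\mid n$, and clear denominators. We obtain (\ref{desc}), where the nine entries of $A',B',C$ are primitive and $C^{[p]}$ is a non-zero rational multiple of $Y$. By (S1), $\theta$ is a polynomial, and it is constant if $C=0$. If $\Omega_s=0$ for all $s$, then $Y=0$ by (\ref{omY}). So (i) follows from Lemma \ref{wedge}.

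Let $\Gamma$ be an irreducible factor of $\theta$, with exponent $i$. It cannot divide $C$, for by (\ref{desc}) it would then divide $A'$ and $B'$. Take an entry $C_j$ prime to $\Gamma$. Differentiating (\ref{desc}) gives
\[C_j^p\,dF=d(\theta A_j),\qquad C_j^p\,dG=d(\theta B_j).\]
The right-hand sides are divisible by $\Gamma^{i-1}$, and their exterior product is divisible by $\theta$. This proves (ii). It follows that $pe'=e+\deg\theta<n/2+2n$.

Since $\theta$ vanishes at no base point, (S2) holds for $A',B'$. An irreducible common factor of $A'$ and $B'$ divides $\theta(GA-FB)$. By Lemma \ref{prim} it divides $\theta$, and then by (\ref{desc}) it divides $C$, which is impossible. This proves (S1). If $C=0$ or $s_a=t_a$, then (S3) for $\lambda_a$ follows by restricting (\ref{desc}) to the lines of $\lambda_a$. If $b$ is an exception, then $C^{[p]}$ is proportional to $\Psi_{s_b}$ by (\ref{omY}). By (\ref{desc}), so is $A'^{[p]}+s_bB'^{[p]}$. By (S2), $\Psi_{s_b}$ does not vanish identically on any line of $\lambda_b$, and (S3) follows here too.
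\end{proof}

\section{Adding components to a net}

Put $T=\{t_1,\ldots,t_k\}$. By \cite[Proposition 4.1]{KNP}, the constant cross-ratio of an embedded $4$-net is a root of unity. So the cross-ratios of $T$ generate a finite field $\F_{p^d}$. A \emph{subline} over $\F_r$ is a projective image of $PG(1,\F_r)$. For $S\subseteq T$ with $|S|\ge3$, let $\langle S\rangle$ be the smallest subline containing $S$. Its field is generated by the cross-ratios of $S$. We call the component $\lambda_a$ \emph{essential} if $t_a\notin\langle T\setminus\{t_a\}\rangle$. We choose $F,G$ so that $\langle T\rangle\subset\overline{\F}_p$.

We shall reduce our statements to the case $\K=\overline{\F}_p$ by specialization. Take the $\overline{\F}_p$-algebra generated by the coefficients of $F$, $G$, the lines and the base points. Invert the finitely many non-zero elements that express distinctness and non-incidence, and any one further non-zero element. By the Nullstellensatz, the resulting algebra has a homomorphism onto $\overline{\F}_p$. This gives a net over $\overline{\F}_p$ with the same incidences and the same set $T$, for which the chosen element remains non-zero.

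Start from $\Psi^{(0)}=N$, whose degree is less than $n/2$ by Corollary \ref{small}, and apply Proposition \ref{step} repeatedly. We obtain systems $\Psi^{(j)}$ of degree $e_j$, together with the data $\theta_j,C_j$ of the step from $\Psi^{(j)}$ to $\Psi^{(j+1)}$. The directions of $\Psi^{(j)}$ are $\ell^{[1/p^j]}$. Those within a component are not proportional, so $e_j>0$. In the basis used at step $j$, the parameters are $\pi_j(t_a)$, where $\pi_j$ is the map $t\mapsto t^{1/p^j}$ followed by a projectivity. Here $\pi_0$ is the identity. If $j\ge1$ and $C_j\ne0$, then $\pi_j$ fixes at least $k-1\ge3$ points of $T$. Taking three of them as $0,1,\infty$, we see that
\begin{equation}\label{fix}
\begin{gathered}
\text{the fixed points of $\pi_j$ form a subline over $\F_{p^j}$,}\\
\text{which contains $\langle T\setminus\{t_b\}\rangle$ for some $b$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{ess}
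The number of essential components is at most the number of distinct prime divisors of $d$. It is at most $2$ if $5n/2\le p^6$, and at most $3$ if $5n/2\le p^{30}$.
\end{lemma}
\begin{proof}
Let $\F_{p^{d_a}}$ be the field of $\langle T\setminus\{t_a\}\rangle$. Then $\lambda_a$ is essential exactly when $d_a<d$. For $a\ne b$, take three points of $T\setminus\{t_a,t_b\}$ as $0,1,\infty$. This shows that $\mathrm{lcm}(d_a,d_b)=d$. So the integers $d/d_a$ are pairwise coprime, which proves the first claim. Moreover, $d/d_a$ divides $d_b$ for $a\ne b$.

If $C_j=0$, then $e_j=pe_{j+1}$. Hence there is a least $j\ge1$ with $C_j\ne0$, and $p^j\le pe_1<5n/2$. By (\ref{fix}), $d_b$ divides $j$ for some $b$. So the number of essential components other than $\lambda_b$ is at most the number of distinct prime divisors of $j$. This is at most $1$ for $j<6$, and at most $2$ for $j<30$.
\end{proof}

\begin{lemma}\label{period}
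Assume that $\F_q$, with $q=p^L$, contains $\langle T\rangle$ and the coefficients of all lines of $\lambda$. Choose the basis of $\Psi^{(L)}$ so that $\pi_L(t)=t^{1/q}$. Then $\Psi^{(L)}$ is a constant multiple of $N$.
\end{lemma}
\begin{proof}
The system $\Psi^{(L)}_s=A+sB$ has parameters $t_a$ and directions $\ell$. The form $x\cdot(A+t_aB)$ has degree $e_L+1<n$ and vanishes on the $n$ lines of $\lambda_a$. Therefore $x\cdot A=x\cdot B=0$. It follows that $(GA-FB)\times\omega=Vx$ with $\deg V<4n$. On each line $\ell$ of the net, both factors are multiples of the vector $\ell$. So $V=0$. By Lemma \ref{prim}, $GA-FB$ is primitive, and hence it is a constant multiple of $\bar\omega$. Now apply (N2).
\end{proof}

\begin{theorem}\label{ext}
Assume that at least three components of $\lambda$ are not essential, and let $\Sigma$ be the smallest subline containing the parameters of all such components. Then $F_\tau$ is a product of $n$ distinct lines for every $\tau\in\Sigma$. The curves $F_\tau$ with $\tau\in T\cup\Sigma$ are the components of a net.
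\end{theorem}
\begin{proof}
The products of $n$ linear forms make up a closed subvariety, defined over $\F_p$, of the space of forms of degree $n$. By specialization we may therefore assume that $\K=\overline{\F}_p$. Choose $q=p^L$ as in Lemma \ref{period}.

Let $\tau\in\Sigma$, and let $Z_j$ be the member of $\Psi^{(j)}$ with parameter $\pi_j(\tau)$. Each subline $\langle T\setminus\{t_b\}\rangle$ contains $\Sigma$. By (\ref{fix}), $\pi_j(\tau)=\tau$ whenever $C_j\ne0$. So, up to non-zero constants, (\ref{desc}) gives
\[Z_{j+1}^{[p]}\equiv\theta_jZ_j\pmod{F_\tau}\]
for every $j$. By Lemma \ref{period}, $Z_L$ is a constant multiple of $Z_0=N_\tau$. Hence, again up to a non-zero constant,
\begin{equation}\label{cycle}
N_\tau^{[q]}\equiv\Pi\,N_\tau\pmod{F_\tau},\qquad\text{where}\quad \Pi=\prod_{j=0}^{L-1}\theta_j^{\,p^j}.
\end{equation}

An irreducible component of the curve $F_\tau=0$ meets the other members of the pencil, so it contains a base point. At that point $F_\tau$ is non-singular and $N_\tau\ne0$. By (\ref{cycle}), the ratios of the entries of $N_\tau$ satisfy $z^q=z$ on this component, so they are constant. Since $x\cdot N_\tau=0$, the component is a line. Finally, lines from different members of the pencil meet at base points, and each base point lies on exactly one line of $F_\tau$.
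\end{proof}

In particular, a net without essential components extends to a $(p^d+1)$-net.

\begin{proof}[Proof of Theorem \ref{thC}]
If $\K=\F_{p^h}$, then $d$ divides $h$. So in both cases Lemma \ref{ess} provides three components that are not essential. Theorem \ref{ext} applies over the algebraic closure of $\K$, and $|\Sigma|\ge p+1$. Each new line contains $n\ge2$ points of the net, and is therefore defined over $\K$.
\end{proof}

\section{Linearity}

We need one more property of the form $J$.

\begin{lemma}\label{jac}
If an irreducible form $\Gamma$ divides $J$ but not $\Delta$, then $\Gamma^p$ divides $J$.
\end{lemma}
\begin{proof}
Write the first step of the descent as $\theta_0N_s=\tilde\Psi_s+F_s\tilde C$, where $\tilde\Psi_s=\tilde A+s\tilde B$ and the entries of $\tilde A,\tilde B,\tilde C$ are $p$-th powers. Put $M=-x\cdot\tilde C$. Since $x\cdot N_s=0$, we have $MF_s=x\cdot\tilde\Psi_s$. Taking gradients gives
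\[M\nabla F_s=\tilde\Psi_s+F_s\tilde C.\]
So $\theta_0=M\Delta$, and $M$ is square-free by Proposition \ref{step}(ii). Also,
\[\det(\tilde A,\tilde B,\tilde C)=-M^3J,\qquad x\times(\tilde A\times\tilde B)=M^2\Delta\,\bar\omega.\]
Modulo $M$, both $\tilde A$ and $\tilde B$ are multiples of $\tilde C$. So $M$ divides $\tilde A\times\tilde B$, and as the entries of this vector are $p$-th powers, so does $M^p$. By the second identity, every factor of $M$ divides $\Delta$. By the first, $M^3J$ is a $p$-th power. The lemma follows.
\end{proof}

\begin{proposition}\label{theta}
Let $\K=\overline{\F}_p$, and assume that $T$ is a subline over $\F_r$. Put $\kappa=(p-1)(r+1)-2p$. If $n\le\kappa^3/4$, there is a form $\Theta$ whose restriction to each line $\ell$ of $\lambda$ is a non-zero constant multiple of $f_\ell$.
\end{proposition}
\begin{proof}
No component is essential, so (\ref{cycle}) holds for all $\tau\in T$. Together with (\ref{restr}), it shows that $\Pi\Delta^{q-1}$ restricts on each line $\ell$ to a non-zero constant multiple of $f_\ell^{\,q-1}$. Write
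\[\Pi\Delta^{q-1}=\prod_\Gamma\Gamma^{(q-1)\gamma_\Gamma}\]
with distinct irreducible forms $\Gamma$ and positive rational numbers $\gamma_\Gamma$. Each $\Gamma$ divides $J$ and meets the lines of $\lambda$ only at nodes. Moreover,
\begin{equation}\label{weights}
\sum_\Gamma\gamma_\Gamma\deg\Gamma=n-1,\qquad \sum_\Gamma\gamma_\Gamma\,I(Q,\Gamma\cap\ell)=m_Q-1
\end{equation}
for every node $Q$ and every line $\ell$ of $\lambda$ through $Q$, where $I$ denotes intersection multiplicity. It suffices to prove that all $\gamma_\Gamma$ are integers. We use the fact that the multiplicities $\mu$ of the points of a reduced curve of degree $\delta$ satisfy $\sum\mu(\mu-1)\le\delta(\delta-1)$.

\smallskip
\emph{Every $\Gamma$ divides $\Delta$.} Otherwise, let $H$ be the product of those that do not, and let $\delta=\deg H>0$. Call a node $Q$ \emph{tangential} if $H$ is tangent at $Q$ to a line of $\lambda$. By (\ref{weights}), the sum
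\[\sum_\Gamma\gamma_\Gamma\bigl(I(Q,\Gamma\cap\ell)-\mult_Q\Gamma\bigr)\]
does not depend on the line $\ell$ of $\lambda$ through $Q$. By Lemma \ref{bez}, only the factors of $H$ contribute to it. So at a tangential node $H$ is tangent to all $m_Q$ lines, and $\mult_QH\ge m_Q$.

A general linear combination of the entries of $\omega$ is prime to $H$. B\'ezout's theorem gives $\sum(m_Q-1)\mult_QH<2n\delta$, and hence
\[\sum_Qm_Q\mult_QH<\frac{2p}{p-1}\,n\delta.\]
On a line without tangential nodes, $\sum_{Q\in\ell}\mult_QH=\delta$. So there are fewer than $2pn/(p-1)$ such lines. The other lines number more than $\kappa n/(p-1)$, and each passes through a tangential node. Summing over the tangential nodes, we obtain
\[\delta^2>\sum m_Q(m_Q-1)\ge(p-1)\sum m_Q>\kappa n.\]
On the other hand, by Lemma \ref{jac}, $H^p$ divides $J/\Delta^2$, which has degree $2c-1$. By Corollary \ref{small}, $\delta<2c/p<2n/\kappa$. Thus $n>\kappa^3/4$, a contradiction.

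\smallskip
\emph{Every $\gamma_\Gamma$ is an integer.} By Lemma \ref{bez}, no $\Gamma$ is tangent to a line of $\lambda$. So $m_Q-1=\sum\gamma_\Gamma\mult_Q\Gamma$ at each node. Suppose that $\gamma=\gamma_{\Gamma_0}$ is the smallest non-integral coefficient. Put $\delta=\deg\Gamma_0$ and $\mu_Q=\mult_Q\Gamma_0$. At a node on $\Gamma_0$, the number
\[m_Q-1-\gamma=\gamma(\mu_Q-1)+\sum_{\Gamma\ne\Gamma_0}\gamma_\Gamma\mult_Q\Gamma\]
is not an integer. So a non-integral coefficient occurs on the right, and the number is at least $\gamma$. It is therefore at least $(m_Q-1)/2\ge2m_Q/5$. Multiply by $\mu_Q$ and sum over the nodes. Since $\sum m_Q\mu_Q=(r+1)n\delta$, B\'ezout's theorem and (\ref{weights}) give
\[\tfrac25(r+1)n\delta\le\gamma\,\delta(\delta-1)+\sum_{\Gamma\ne\Gamma_0}\gamma_\Gamma\,\delta\deg\Gamma<n\delta.\]
This is impossible.
\end{proof}

\begin{theorem}\label{lin}
Let $\K$ be any field of characteristic $p\ge5$. In the situation of Theorem \ref{ext}, let $\F_r$ be the field of $\Sigma$. If
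\[n\le\tfrac14\bigl((p-1)(r+1)-2p\bigr)^3,\]
then $\lambda$ is linear.
\end{theorem}
\begin{proof}
Fix coordinate vectors for the base points. Consider the linear equations
\begin{equation}\label{scal}
y_P\nabla F_\tau(P)=y_{P'}\nabla F_\tau(P')
\end{equation}
in unknowns $y_P$, where $\tau\in\Sigma$ and $P,P'$ are base points on a common line of $F_\tau$. Over $\overline{\F}_p$, apply Proposition \ref{theta} to the net with components $F_\tau$, $\tau\in\Sigma$. By (\ref{restr}), $y_P=1/\Theta(P)$ is a solution. So (\ref{scal}) has a non-zero solution over every $\K$, since otherwise some maximal minor would remain non-zero in a specialization. Any two base points are joined by a chain of lines of the net, and hence all $y_P$ are non-zero.

Now change the basis $F,G$ of the pencil, over $\K$, so that $\Sigma=\F_r\cup\{\infty\}$. Let $V_1$ and $V_2$ be the sets of vectors $y_P\nabla F(P)$ and $y_P\nabla G(P)$, respectively. By (\ref{scal}), each has $n$ elements. The base points correspond bijectively to the pairs $(v_1,v_2)\in V_1\times V_2$, and the tangent to $F_s$ at such a point is $v_1+sv_2$. By (\ref{scal}) again, $|V_1+\tau V_2|=n$ for all $\tau\in\F_r$. So $V_1+\tau v_2$ does not depend on $v_2\in V_2$. Thus $V_1$ is invariant under translation by the $\F_r$-span $W$ of $V_2-V_2$. Since $|W|\ge n$, we get $|W|=n$, $V_1=u_1+W$ and $V_2=u_2+W$.

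It remains to show that $tW=W$ if $F_t$ is a component of $\lambda$ with $t\notin\Sigma$. Suppose that $w\in W$ and $tw\notin W$. On a line $\ell$ of $F_t$ take a base point $(v_1,v_2)$. The line $\ell$ meets the line $v_2+w$ in a base point $(v_1+w',v_2+w)$ with $w'\in W$. Subtracting the two expressions for the tangent shows that the non-zero vector $w'+tw$ is a multiple of $\ell$. In this way the $n$ lines of $F_t$ account for all $n$ elements of $tw+W$. In particular, $w$ is a multiple of some line $\ell$ of $F_t$. If $(v_1,v_2)$ lies on this line, then so does $(v_1+w,v_2)$. These are two common points of the distinct lines $\ell$ and $v_2$, a contradiction.

Hence $W$ is a vector space over $\F_{p^d}$, and every component of $\lambda$ is either $u_2+W$ or $u_1+tu_2+W$ with $t\in\F_{p^d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Here $5n/2<p^6$, so by Lemma \ref{ess} at least $k-2\ge3$ components are not essential. Since $r\ge p$, we have $(p-1)(r+1)-2p\ge p^2-2p-1$, and Theorem \ref{lin} applies.
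\end{proof}

Every net satisfies $k\le n+1$, and the parallel classes of $AG(2,\F_n)$ attain this bound. So the existence problem is settled in the following range.

\begin{corollary}
Let $\K$ be algebraically closed of characteristic $p\ge5$. Let $k\ge6$, or $k=p=5$, and let $2\le n\le(p^2-2p-1)^3/4$. Then $PG(2,\K)$ contains a $k$-net of order $n$ if and only if $n$ is a power of $p$ and $k\le n+1$.
\end{corollary}

In the proof of Theorem \ref{lin}, the bound on $n$ serves only to exclude the curve $H$ in Proposition \ref{theta}. We do not know whether such a curve can occur for larger $n$.

\end{document}
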